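\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\A}{\mathbf A}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Flat free boundaries with a measurable exponent]{Sharp regularity of flat free boundaries for the $p(x)$-Laplacian with a measurable exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study flat solutions of the one-phase problem for the $p(x)$-Laplacian with right hand side. The prescribed slope and flux are H\"older continuous, but no modulus of continuity is imposed on $p$. We prove that the free boundary is $C^{1,\beta}$ when $(p_{\max}-1)/(p_{\min}-1)$ is below an explicit constant $K_n(\beta)$, and that this fails above it. In the plane, every range of exponents gives $C^{1,\alpha}$ regularity. In each dimension $n\ge3$ there are arbitrarily flat singular minimizing cones.
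\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the one-phase free boundary problem
\begin{equation}\label{fb}
\begin{cases}
\Delta_{p(x)}u:=\dv(|\nabla u|^{p(x)-2}\nabla u)=f&\text{in }\{u>0\},\\
|\nabla u|=g&\text{on }F(u):=\partial\{u>0\}\cap B_1,
\end{cases}
\end{equation}
in the unit ball $B_1\subset\R^n$, $n\ge2$. Here $f$ is bounded, $g>0$, and $p$ is a Borel function with $1<p_{\min}\le p\le p_{\max}<\infty$. The associated energy is
\begin{equation}\label{energy}
J(u)=\int\Big(\frac{|\nabla u|^{p(x)}}{p(x)}+\frac{g^{p(x)}}{p'(x)}\chi_{\{u>0\}}+fu\Big)dx,\qquad p'=\frac p{p-1}.
\end{equation}

For $p\equiv2$ and $f\equiv0$, the regularity of flat free boundaries is due to Alt and Caffarelli \cite{AC} and, for viscosity solutions, to Caffarelli \cite{C}. De Silva \cite{D} found a proof by linearization which allows a right hand side. It was adapted to constant $p\ge2$ in \cite{LR}. Minimizers and weak solutions with Lipschitz exponents were treated in \cite{FMW,LW}.

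The closest result to ours is the theorem of Ferrari and Lederman \cite[Theorem 1.1]{FL1}. It states that a flat viscosity solution has a $C^{1,\alpha}$ free boundary, for some $\alpha>0$, if $p\in C^1$, $g(0)=1$, and $\|\nabla p\|_\infty$, $\|f\|_\infty$ and $[g]_{C^{0,\beta}}$ are small. It was applied to Lipschitz free boundaries in \cite{FL2} and extended to two phases in \cite{FL3}. The recent survey \cite{FJL} records it with the same hypothesis on $\nabla p$. For rough media with quadratic energies, see \cite{Fe,FV}.

We remove the hypothesis on $\nabla p$. Our starting point is that, when $g\equiv1$ and $f\equiv0$, the functions $(x\cdot\nu)^+$ with $|\nu|=1$ solve \eqref{fb} for every exponent. Accordingly, we ask for regularity only of the slope $g$ and of the flux $g^{p-1}$. The regularity of $F(u)$ is then decided by the range of $p$.

Let $0\le\beta\le1$, with $\beta>0$ if $n=2$. Let $\theta_1,\theta_2\in(0,\pi/2)$ be the angles for which the band $\{0<x_n<\sin\theta_1\}$ and the cap $\{x_n>\sin\theta_2\}$ of the unit sphere both have first Dirichlet eigenvalue $(2+\beta)(n+\beta)$. Set
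\begin{equation}\label{Kn}
K_n(\beta)=\Big(\frac{\tan\theta_1}{\tan\theta_2}\Big)^2,\qquad K_2(0)=\infty .
\end{equation}
This function of $\beta$ is continuous and strictly decreasing, and $K_n(1)=1$ (see Section \ref{sec-lin}). For instance,
\[
K_2(\beta)=\tan^2\frac{\pi}{2+\beta}\,\tan^2\frac{\pi}{4+2\beta},\qquad K_4(\beta)=\tan^4\frac{\pi}{3+\beta}.
\]

By a \emph{solution} we mean either a local minimizer of \eqref{energy}, with $p$ merely measurable, or a viscosity solution of \eqref{fb}, with $p$ Lipschitz and no restriction on its Lipschitz constant. The definitions are in Section \ref{sec-def}.

\begin{thm}[Flatness implies $C^{1,\beta}$]\label{main}
Let $0<\beta<1$ and
\begin{equation}\label{ratio}
\frac{p_{\max}-1}{p_{\min}-1}<K_n(\beta).
\end{equation}
There are $\bar\ep,C>0$, depending only on $n,p_{\min},p_{\max},\beta$, with the following property. Let $u$ be a solution in $B_1$ with $g(0)=1$, and suppose that for some $0<\ep\le\bar\ep$,
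\begin{gather}
(x_n-\ep)^+\le u\le(x_n+\ep)^+\quad\text{in }B_1,\label{flat}\\
\|f\|_{L^\infty(B_1)}+[g]_{C^{0,\beta}(B_1)}+[g^{p-1}]_{C^{0,\beta}(B_1)}\le\ep .\label{data}
\end{gather}
Then $F(u)$ coincides in $B_{1/2}$ with a graph $x_n=\gamma(x')$, and $\|\gamma\|_{C^{1,\beta}}\le C\ep$.
\end{thm}

If $g\equiv1$, then \eqref{data} imposes nothing on $p$. Under the hypotheses of \cite{FL1}, $p$ ranges in a short interval and $[g^{p-1}]_{C^{0,\beta}}$ is small. Since $K_n(\beta)>1$, Theorem \ref{main} contains the theorem of \cite{FL1}, with $\alpha=\beta$.

The constant $K_n(\beta)$ is optimal for both notions of solution.

\begin{thm}[Optimality]\label{sharp}
Let $0\le\beta<1$, $(p_{\max}-1)/(p_{\min}-1)>K_n(\beta)$, $g\equiv1$ and $f\equiv0$. For every $\ep>0$ there are a measurable exponent with values in $[p_{\min},p_{\max}]$ and a local minimizer $u$ satisfying \eqref{flat} such that
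\[
F(u)=\{x_n=c|x'|^{1+\beta}\}\cap B_1,\qquad c>0 .
\]
Moreover, $F(u)$ is the uniform limit of the free boundaries of classical solutions which satisfy \eqref{flat} and have $C^\infty$ exponents with values in $[p_{\min},p_{\max}]$.
\end{thm}

If the inequality in \eqref{ratio} is strictly reversed, Theorem \ref{sharp} applies with a slightly smaller $\beta$, so the conclusion of Theorem \ref{main} fails. In case of equality we obtain every exponent below $\beta$ and none above; we do not decide the exponent $\beta$ itself. The two theorems give the following dichotomy.

\begin{cor}
The conclusion of Theorem \ref{main} holds for some $\beta\in(0,1)$ if and only if $(p_{\max}-1)/(p_{\min}-1)<K_n(0)$. Here
\[
K_2(0)=\infty,\qquad K_3(0)\approx14.5,\qquad K_4(0)=9,
\]
and $K_n(0)<\infty$ for all $n\ge3$. Above $K_n(0)$, flat free boundaries need not be $C^1$.
\end{cor}

As in \cite{D,FL1}, we prove an improvement of flatness by compactness. There are two new difficulties. First, the linearized problem is the Neumann problem for $\Delta_{x'}+\partial_n(a\,\partial_n)$ with $a$ measurable, for which the general theory gives only H\"older continuity. We obtain a $C^{1,\beta}$ expansion at boundary points by testing the equation for the normal derivative against a singular homogeneous solution of an extremal equation. Such singular solutions are studied in general in \cite{ASS}.

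Second, the smooth barriers of \cite{FL1} are not available. For viscosity solutions we prove a Harnack type inequality by showing that it passes from small scales to larger ones with the same constants. The Lipschitz continuity of $p$ only starts this induction. For minimizers we use approximate calibrations. Comparison principles derived from energy inequalities appear in \cite{DS}, and variational linearizations in \cite{ASW,AT}. In particular, \cite{AT} subtracts a null Lagrangian so that integrands with two different exponents have a common minimum, as we do in Section \ref{sec-aux}. We also use half-relaxed limits \cite{BP} and, in the spirit of \cite{AL}, homogenized limits.

Section \ref{sec-def} contains the definitions, and Section \ref{sec-lin} treats the linearized problem. The energy arguments are in Section \ref{sec-aux} and the Harnack inequality is in Section \ref{sec-har}. Theorem \ref{main} is proved in Sections \ref{sec-imp} and \ref{sec-reg}, and Theorem \ref{sharp} in Section \ref{sec-opt}. The Appendix lists the classical facts (A1)--(A4) that we use.

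\section{Basic definitions, notation and preliminaries}\label{sec-def}

\noindent{\it Notation.} We put $\lambda=p_{\min}-1$, $\Lambda=p_{\max}-1$, $x=(x',x_n)$ and $B_r^+=B_r\cap\{x_n>0\}$. The operators $\nabla'$ and $\Delta'$ act on $x'$. The words even and odd refer to $x_n$. An affine function is \emph{horizontal} if it depends only on $x'$. Universal constants depend only on $n,\lambda,\Lambda,\beta$. Inequalities between Sobolev functions are meant almost everywhere.

\begin{defn}
Let $p$ be Lipschitz. A continuous $u\ge0$ is a \emph{viscosity solution} of \eqref{fb} if:
\begin{enumerate}
\item $u\in W^{1,p(\cdot)}_{\rm loc}(\{u>0\})$ and $\Delta_{p(x)}u=f$ weakly in $\{u>0\}$;
\item if $\varphi\in C^2$, $\varphi(x_0)=0$, $\nabla\varphi(x_0)\ne0$, and $\varphi^+$ touches $u$ from below (above) at $x_0\in F(u)$, then $|\nabla\varphi(x_0)|\le g(x_0)$ (respectively $\ge g(x_0)$).
\end{enumerate}
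\end{defn}

Viscosity solutions in the sense of \cite{FL1} satisfy this definition.

\begin{defn}
A nonnegative $u\in W^{1,1}_{\rm loc}(B_1)$ of locally finite energy is a \emph{local minimizer} if its energy cannot be lowered by a compactly supported change within this class. For such $u$, $F(u)$ is the set of points in each neighborhood of which $\operatorname{ess\,inf}u=0<\operatorname{ess\,sup}u$.
\end{defn}

For continuous $u$ this is the set in \eqref{fb}. We do not assume that minimizers are continuous.

\smallskip
\noindent{\it Rescalings.} Let $u$ be a solution with $g(0)=1$, and let $N\in(0,1/2]$ be an upper bound for the left side of \eqref{data}. A \emph{rescaling of radius $r$} is a function
\[
U(y)=\frac{u(x)}{r\,g(x_0)},\qquad x=x_0+rOy,\quad y\in B_1,
\]
where $B_r(x_0)\subset B_1$ and $O$ is a rotation. Its data are
\[
p_U=p(x),\qquad b_U=g(x_0)^{p(x)-p(x_0)},\qquad g_U=\frac{g(x)}{g(x_0)},\qquad f_U=\frac{r f(x)}{g(x_0)^{p(x_0)-1}} .
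\]
If $u$ is a viscosity solution, then $U$ is a viscosity solution for the equation $\dv(b_U|\nabla U|^{p_U-2}\nabla U)=f_U$ and the condition $|\nabla U|=g_U$. If $u$ is a minimizer, then $U$ locally minimizes
\[
\int\big(G(y,\nabla U)\chi_{\{U>0\}}+f_UU\big),\qquad G(y,\xi)=b_U\Big(\frac{|\xi|^{p_U}}{p_U}+\frac{g_U^{p_U}}{p_U'}\Big).
\]
Comparing both $g(x_0)^{p(x)-1}$ and $g(x_0)^{p(x_0)-1}$ with $g(x)^{p(x)-1}$, we find
\begin{equation}\label{kappa}
\kappa_U:=\|b_U-1\|_\infty+\|g_U-1\|_\infty+\|f_U\|_\infty\le CNr^\beta .
\end{equation}

Let $\mathcal L$ be the class of operators
\[
Lz=\dv(\A\nabla z)=\Delta'z+\partial_n(a\,\partial_nz),\qquad a\text{ even and measurable},\quad\lambda\le a\le\Lambda .
\]
They annihilate horizontal affine functions. For even $z$, the equation $Lz=\delta\Delta|x_n|$ is the weak form of $Lz=0$ in $\{x_n>0\}$ with $az_n=\delta$ on $\{x_n=0\}$. To a rescaling $U$ we attach the operator $L_U$ with $a=p_U(x',|x_n|)-1$.

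\begin{defn}
Let $U_k$ be rescalings of radii $r_k$ of solutions $u_k$, all of the same kind. Let $\ep_k\to0$ with $N_kr_k^\beta=o(\ep_k)$, and suppose that $L_k:=L_{U_k}$ $G$-converges to $L\in\mathcal L$. We call $(U_k)$ a \emph{lower sequence} if $U_k\ge(x_n-M\ep_k)^+$ in $B_{1/2}$ for some $M\ge1$, and an \emph{upper sequence} if $U_k\le(x_n+M\ep_k)^+$ there.
\end{defn}

By (A2), $G$-convergence always holds along a subsequence. For a lower sequence and $y\in B_{1/2}$ with $y_n\ge0$, set
\[
v_*(y)=\sup\{s:\ U_k\ge(x_n+\ep_ks)^+\text{ in a fixed neighborhood of $y$, for all large }k\}.
\]
We extend $v_*$ evenly. It is lower semicontinuous, with values in $[-M,\infty]$. By a finite covering, if $\varphi$ is continuous on a compact set $E\subset B_{1/2}$, then
\begin{equation}\label{cover}
\varphi<v_*\text{ on }E\cap\{x_n\ge0\}\ \Longrightarrow\ U_k\ge(x_n+\ep_k\varphi)^+\text{ on $E$ for large }k .
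\end{equation}
For an upper sequence we define $v^*$ in the same way, with $\inf$ and $\le$. The lemmas in Sections \ref{sec-aux} and \ref{sec-har} are stated for $v_*$. They also hold for $v^*$ with the comparisons reversed, and we indicate the changes where there are any.

\section{The linearized problem}\label{sec-lin}

We first justify \eqref{Kn}. As $\theta_2$ runs over $(0,\pi/2)$, the eigenvalue of the cap increases continuously and strictly from $n-1$ to $\infty$. The eigenvalue of the band decreases in the same way from $\infty$ to $n-1$ if $n\ge3$, and to $4$ if $n=2$. Thus $\theta_1$ and $\theta_2$ exist, and $K_n$ is continuous and strictly decreasing. The harmonic polynomial $x_n((n-1)x_n^2-3|x'|^2)$ shows that $K_n(1)=1$. For $n=2,4$ the eigenfunctions are trigonometric, which gives the formulas in the Introduction. For $n=3$ and $\beta=0$ they are the Legendre functions of degree two, and $K_3(0)=2t^2$, where $3t\sqrt{1+t^2}=(2t^2-1)\operatorname{arcsinh}t$, $t>0$.

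\begin{lem}\label{homog}
Let $0\le\beta<1$, and let $0<a_1<a_2$ satisfy $a_2/a_1=K_n(\beta)$. Put $T=\sqrt{a_1}\tan\theta_1=\sqrt{a_2}\tan\theta_2$ and
\[
\Gamma_1=\{0<x_n<T|x'|\},\qquad\Gamma_2=\{x_n>T|x'|\}.
\]
There are axially symmetric functions $\Phi$ and $\Psi$ on $\{x_n\ge0\}\setminus\{0\}$, homogeneous of degrees $2-n-\beta$ and $2+\beta$, which vanish on $\{x_n=0\}$, are smooth on each $\overline\Gamma_i\setminus\{0\}$, and are annihilated by $\Delta'+a_i\partial_{nn}$ in $\Gamma_i$. Moreover:
\begin{enumerate}
\item $\Phi\in C^2$, $\Phi\ge0$, $\Phi_{nn}<0$ in $\Gamma_1$ and $\Phi_{nn}>0$ in $\Gamma_2$;
\item $\Psi\in C^1$, $\Psi_{nn}\ge cx_n|x|^{\beta-1}$ with $c>0$, and $\Psi_n(x',0)=-|x'|^{1+\beta}$. If $\beta=0$, then $\Psi$ is a linear combination of $x_n^2$ and $|x'|^2$ in $\Gamma_2$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $|x'|^kh(x_n/|x'|)$ is harmonic exactly when
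\begin{equation}\label{ode}
(1+t^2)h''+(4-n-2k)\,th'+k(k+n-3)\,h=0 .
\end{equation}
Among these functions, let $Y^1_k$ be the odd one with $\partial_nY_k^1(x',0)=|x'|^{k-1}$. Let $Y^2_k$ be the one which is smooth at $e_n$ and equals $1$ there. By uniqueness and the Kelvin transform,
\begin{gather*}
\partial_{nn}Y^1_k=-(k-1)(k+n-4)Y^1_{k-2},\qquad\partial_{nn}Y^2_k=k(k-1)Y^2_{k-2},\\
Y^i_{2-n-k}=|x|^{2-n-2k}Y^i_k .
\end{gather*}
The factors $(k-1)(k+n-4)$ and $k(k-1)$ are positive for $k=2+\beta$ and for $k=2-n-\beta$.

On the sphere, $Y^1_{2+\beta}$ and $Y^2_{2+\beta}$ are the first eigenfunctions of the band and of the cap. They are positive there and have a simple zero at latitude $\theta_i$. The function $Y^i_\beta$ corresponds to a smaller eigenvalue, so it is positive on the same set, up to and including latitude $\theta_i$.

In $\Gamma_i$, let $\Phi$ be a positive multiple of $Y^i_{2-n-\beta}(x',x_n/\sqrt{a_i})$, chosen so that $\Phi$ is continuous. Then $\Phi$ and $\Phi_{nn}$ have the stated signs, and $\Phi_{nn}$ vanishes on both sides of the interface. By \eqref{ode}, at a zero of $h''$ we have
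\[
\frac{th'}h=-\frac{(n-2+\beta)(1+\beta)}{n+2\beta}.
\]
This quantity is invariant under dilations of $t$. So the first derivatives also match, and $\Phi\in C^2$.

In $\Gamma_i$, let $\Psi$ be a positive multiple of $(-1)^iY^i_{2+\beta}(x',x_n/\sqrt{a_i})$. Both pieces vanish on the interface and have a positive $x_n$-derivative there. So the multiples can be chosen to make $\Psi\in C^1$ and $\Psi_n(x',0)=-|x'|^{1+\beta}$. In $\Gamma_i$, $\Psi_{nn}$ is a positive multiple of $Y^i_\beta(x',x_n/\sqrt{a_i})$. Finally, $Y^2_2=x_n^2-|x'|^2/(n-1)$.
\end{proof}

\begin{thm}\label{linreg}
Let $0<\beta<1$ and $\Lambda/\lambda<K_n(\beta)$. Let $L\in\mathcal L$, and let $z$ be an even solution of $Lz=0$ in $B_1$ with $|z|\le1$. There is a horizontal affine function $A$, with universally bounded coefficients, such that $|z-A|\le C|x|^{1+\beta}$ in $B_1$.
\end{thm}

\begin{proof}
Mollifying $a$ and solving the Dirichlet problem with data $z$ in a slightly smaller ball, we may assume that $a$ and $z$ are smooth.

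{\it Step 1: A weighted estimate.} Choose $a_1<\lambda\le\Lambda<a_2$ with $a_2/a_1=K_n(\beta)$, and take $\Phi$ from Lemma \ref{homog}. The weight $W=|\Phi_{nn}|$ is positive almost everywhere and homogeneous of degree $-n-\beta$. In $\Gamma_i$,
\begin{equation}\label{super}
\Delta'\Phi+a\Phi_{nn}=(a-a_i)\Phi_{nn}\le-cW .
\end{equation}
The function $m=z_n$ vanishes on $\{x_n=0\}$ and solves $\Delta'm+(am)_{nn}=0$. Apply Kato's inequality to $m$ in the variables $x'$, and to $am$ in the variable $x_n$. As $m$ and $am$ have the same sign, we get
\[
\int_{B_1^+}|m|\,(\Delta'\varphi+a\varphi_{nn})\ge0
\]
for every $\varphi\ge0$ in $C^2(\overline{B_1^+})$ which vanishes on $\{x_n=0\}$ and near $\partial B_1$.

Take $\varphi=\eta(x)(1-\eta(x/\tau))\Phi$, where $\eta\in C_c^\infty(B_{1/2};[0,1])$ equals $1$ in $B_{1/4}$. Since $m=O(|x|)$, the terms containing derivatives of $\eta(x/\tau)$ are $O(\tau^{1-\beta})$, and they disappear as $\tau\to0$. The terms containing derivatives of $\eta(x)$ are universally bounded, by Caccioppoli's inequality. Hence \eqref{super} gives
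\begin{equation}\label{weighted}
\int_{B_{1/4}^+}|z_n|\,W\le C .
\end{equation}

{\it Step 2: Blow-up.} Let $\omega(r)=\min_A\sup_{B_r}|z-A|$, the minimum being over horizontal affine functions. By the usual dyadic summation, it suffices to bound $\Theta=\sup_{r\le1}r^{-1-\beta}\omega(r)$. This number is finite, because $z$ is smooth and even.

Suppose that $\Theta_k\to\infty$ for a sequence $a_k,z_k$. Choose $r_k$ with $\omega_k(r_k)\ge\frac12\Theta_kr_k^{1+\beta}$, so that $r_k\to0$. With $A_k$ optimal in $B_{r_k}$, put
\[
Z_k(x)=\frac{(z_k-A_k)(r_kx)}{\Theta_kr_k^{1+\beta}} .
\]
Dyadic summation gives $|Z_k|\le CR^{1+\beta}$ in $B_R$ for $1\le R\le1/r_k$. Each $Z_k$ solves an equation of class $\mathcal L$. So a subsequence converges to some $Z$, locally uniformly and weakly in $H^1_{\rm loc}(\R^n)$.

By \eqref{weighted} and scaling, $\int_{B_R^+}|\partial_nZ_k|W\le C/\Theta_k$ for large $k$. Thus $\partial_nZ_k\to0$ locally in measure, and hence in $L^1_{\rm loc}$. It follows that $Z_n=0$ and $\Delta'Z=0$. By Liouville's theorem, $Z$ is horizontal affine. But the distance of $Z_k$ from such functions in $L^\infty(B_1)$ is at least $1/2$, a contradiction.
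\end{proof}

From here to the end of Section \ref{sec-reg} we assume \eqref{ratio}.

\begin{cor}\label{zyg}
There is a universal $M_1$ with the following property. Let $z$ be even and $Lz=\delta\Delta|x_n|$ near a point $y$ with $y_n=0$, where $\delta>0$. Then there are arbitrarily small $\theta>0$ for which $|z-A|\le M_1\delta\theta$ in $B_\theta(y)$, for some horizontal affine $A$.
\end{cor}

\begin{proof}
Define $\omega$ as above, with center $y$. The solution of $L\zeta=\Delta|x_n|$ in $B_r(y)$ with zero boundary values satisfies $|\zeta|\le Cr$. Theorem \ref{linreg}, applied to $z-A-\delta\zeta$, gives $\omega(\tau r)\le C\tau^{1+\beta}\omega(r)+C\delta r$. Fix $\tau$ with $C\tau^\beta\le1/2$. Then
\[
\frac{\omega(\tau r)}{\tau r}\le\frac12\,\frac{\omega(r)}r+C\delta,
\]
and the claim follows by iteration.
\end{proof}

\section{Auxiliary results}\label{sec-aux}

Fix a lower or upper sequence. We often drop the index $k$, and write $\kappa=\kappa_{U_k}=o(\ep)$. Let $\phi(t)=\min\{t,t^2\}$, so that
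\begin{equation}\label{young}
t\le\mu+\phi(t)/\mu\qquad(t\ge0,\ 0<\mu\le1).
\end{equation}
The density $G$ is convex in $\xi$, and uniformly smooth and uniformly convex in $\{|\xi-e_n|\le3/4\}$. Hence, for $|\eta-e_n|\le1/2$ and every $\xi$,
\begin{equation}\label{convex}
G(\xi)-G(\eta)-DG(\eta)\cdot(\xi-\eta)\ge c\,\phi(|\xi-\eta|).
\end{equation}
Put $E(\xi)=G(\xi)-\xi_n$. Then $|E(e_n)|+|DE(e_n)|\le C\kappa$, whatever the value of $p$. So, for the same $\xi$ and $\eta$,
\begin{equation}\label{Ebounds}
E(\xi)-E(e_n)\ge c\,\phi(|\xi-e_n|)-C\kappa^2,\qquad E(\eta)-E(e_n)\le C(|\eta-e_n|^2+\kappa^2).
\end{equation}

Call a ball $D\Subset B_{1/2}$ \emph{admissible} if $\overline D\subset\{x_n>0\}$, or if $D$ is centered on $\{x_n=0\}$ and the $u_k$ are minimizers. Let $w=x_n+O(\ep)$ be Lipschitz in such a ball. Put $S=D\cap\{U<w^+\}$ for a lower sequence, and $S=D\cap\{U>w^+\}$ for an upper one. If $S\Subset D$ and $\Sigma$ is a bounded divergence free field in $D$, then for large $k$
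\begin{equation}\label{minimal}
\begin{split}
\int_{S\cap\{U>0\}}\big(G(\nabla U)-\Sigma\cdot\nabla U\big)&-\int_{S\cap\{w>0\}}\big(G(\nabla w)-\Sigma\cdot\nabla w\big)\\
&\le\kappa\int_S|U-w^+|.
\end{split}
\end{equation}
Indeed, $\int_S\Sigma\cdot\nabla(U-w^+)=0$, and replacing $U$ by $w^+$ on $S$ does not lower the energy. For viscosity solutions this holds by convexity, since then $w>0$ in $D$ and $S\Subset\{U>0\}$.

The first lemma is an estimate of De Giorgi--Stampacchia type.

\begin{lem}\label{stamp}
Let $D=B_\rho(y)$ be admissible and $|s|\le M$. Then
\[
v_*(y)\ge s-CM\limsup_{k\to\infty}\Big(\frac{|D\cap\{U_k<(x_n+\ep_ks)^+\}|}{|D|}\Big)^{1/n}.
\]
Moreover, the integral of $|\nabla U_k-e_n|$ over $B_{\rho/4}(y)\cap\{0<U_k<x_n+\ep_ks\}$ is $O(\ep_k)$.
\end{lem}

\begin{proof}
Take $\psi:\R^n\to[-M,s]$ with $\psi=s$ in $B_{\rho/4}(y)$, $\psi=-M$ outside $B_{\rho/2}(y)$, and $|\nabla\psi|\le8M/\rho$. Let $\mu=8M\ep/\rho$ and $w_t=x_n+\ep(\psi-t)$ for $t\ge0$. For an upper sequence, take $\psi=M$ outside $B_{\rho/2}(y)$ and use $\psi+t$. The corresponding sets $S_t$ lie in $B_{\rho/2}(y)$ and are null for $t\ge2M$. Put
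\[
T_t=S_t\cap\{w_t>0\},\quad S_t^0=S_t\cap\{\min(U,w_t^+)=0\},\quad I_t=\int_{S_t\cap\{U>0\}}|\nabla U-e_n| .
\]
The identity $\int_{S_t}\partial_n(U-w_t^+)=0$ gives $|S_t^0|\le I_t+\mu|S_t|$. Now use \eqref{minimal} with $\Sigma=e_n$. The terms $E(e_n)$ cancel outside $S_t^0$, so \eqref{Ebounds} yields
\[
\int_{S_t\cap\{U>0\}}\phi(|\nabla U-e_n|)\le C\mu^2|S_t|+C\kappa|S_t^0|\le C\mu^2|S_t|+C\kappa I_t .
\]
Since $\kappa/\mu\to0$, \eqref{young} gives $I_t\le C\mu|S_t|$. For $t=0$ this is the second assertion. It also shows that $|S_t^0|\le|S_t|/2$, and so $|S_t|\le2|T_t|$.

Define $h$ by $w_{h(x)}(x)=U(x)$, that is, $h=\pm(w_0-U)/\ep$. Then $T_t$ is the part of $D\cap\{h>t\}$ which lies in $\{w_t>0\}$, a Lipschitz epigraph with small constant. The relative isoperimetric inequality and the coarea formula give
\begin{align*}
Y(t):=\int_t^\infty|T_\tau|^{\frac{n-1}n}d\tau&\le C\int_t^\infty\operatorname{Per}\big(\{h>\tau\};D\cap\{w_\tau>0\}\big)\,d\tau\\
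&=C\int_{S_t\cap\{U>0\}}|\nabla h|\le\frac{CM}\rho|T_t| .
\end{align*}
Thus $Y\le CM\rho^{-1}(-Y')^{n/(n-1)}$ almost everywhere, and $Y(0)\le CM\rho^{-1}|S_0|$. Integrating, we find that $Y(t)=0$, and hence $|S_t|=0$, for $t>CM\rho^{-1}|S_0|^{1/n}$. This proves the first assertion.
\end{proof}

\begin{lem}\label{calib}
Let $D$ be admissible and let $z\in C(\overline D)$ solve $Lz=0$ in $D$. If $D$ is centered on $\{x_n=0\}$, assume that $z$ is even. If $z\le v_*$ on $\partial D$, then $z\le v_*$ in $D$.

Consequently $v_*$ is $L$-superharmonic in $B_{1/2}^+$, and in all of $B_{1/2}$ if the $u_k$ are minimizers.
\end{lem}

\begin{proof}
Subtracting a small constant and shrinking $D$, we may assume that $z$ is a solution near $\overline D$ and that $z<v_*$ near $\partial D$. Replacing $U_k$ by $U_k(\cdot+t\ep_ke_n)$ adds $t$ to $v_*$, preserves \eqref{minimal}, and by (A2) does not change $L$. So we may also assume that $z>1$ and, for a lower sequence, that $U_k\ge(x_n+\ep_k)^+$.

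{\it Step 1: Test fields.} Let $z_k$ solve $L_kz_k=0$ with boundary values $z$ in a slightly larger concentric ball. By (A1) and (A2), $z_k\to z$ uniformly in $D$, and $z_k$ is bounded in $C^{0,\alpha}(\overline D)\cap W^{1,q}(D)$ for some $\alpha>0$ and $q>2$. By (A4), $\A_k\nabla z_k=\dv\Omega_k$, with $\Omega_k$ antisymmetric and bounded in $W^{1,q}(D)$.

Again by (A4), $z_k$ and $\Omega_k$ are $C\ep^{-1/4}$-Lipschitz off a set of measure at most $C\ep^{q/4}$. Extend them to $\hat z$ and an antisymmetric $\hat\Omega$ by McShane's formula. For $z_k$ we use the concave modulus $C\min\{\ep^{-1/4}t,t^\alpha\}$, so that $\hat z\to z$ uniformly. The field $\hat\sigma=\dv\hat\Omega$ is divergence free. Since $q>2$,
\begin{equation}\label{fields}
|\nabla\hat z|+|\hat\sigma|\le C\ep^{-1/4},\qquad\|\hat\sigma-\A_k\nabla\hat z\|_{L^2(D)}\to0 .
\end{equation}
If $D$ is centered on $\{x_n=0\}$, then $\A_k\nabla z_k$ is invariant under reflection. We then average $\hat\sigma$ with its reflection, which preserves \eqref{fields}. In both cases $\hat\sigma\chi_{\{x_n>0\}}$ is divergence free in $D$.

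{\it Step 2: Comparison.} Apply \eqref{minimal} with
\[
w=x_n+\ep\hat z,\qquad\Sigma=e_n+\ep\hat\sigma\chi_{\{x_n>0\}} .
\]
By \eqref{cover}, $S\Subset D$ for large $k$. On $S$ we have $|U-w^+|\le C\ep$, so the right side of \eqref{minimal} is $o(\ep^2)$. The set $S\cap\{x_n<0\}$ lies in a strip of width $C\ep$. By \eqref{Ebounds}, its contribution to the left side is at least $-C\ep(\kappa+\ep^{3/2})$, which is also $o(\ep^2)$.

On $S^+=S\cap\{x_n>0\}$ both $U$ and $w$ are positive. There the field
\[
\mathcal R=DG(\nabla w)-\Sigma=\ep(\A_k\nabla\hat z-\hat\sigma)+O(\kappa+\ep^{3/2})
\]
is $o(1)$ in $L^\infty$ and $o(\ep)$ in $L^2$. By \eqref{convex} and \eqref{young}, the difference of the two integrands on $S^+$ is at least $c\,\phi(|\nabla(U-w)|)-C|\mathcal R|^2$. Therefore
\[
\int_{S^+}\phi(|\nabla(U-w)|)=o(\ep^2).
\]
Use \eqref{young} with $\mu$ an arbitrarily small multiple of $\ep$, and then Poincar\'e's inequality. We obtain $\int_{S^+}|U-w|=o(\ep)$.

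Now let $y\in D$, $y_n\ge0$, and $s<z(y)$. In a small ball around $y$, the measure of $\{U_k<(x_n+\ep_ks)^+\}$ tends to zero. Lemma \ref{stamp}, with $M$ enlarged if necessary, gives $v_*(y)\ge s$.

The last assertion follows from (A3). At a point of $\{x_n=0\}$ it suffices to test with even solutions, because $v_*$ is even.
\end{proof}

\section{Geometric regularity results}\label{sec-har}

In this section all solutions are viscosity solutions. We show that $v_*$ is superharmonic across $\{x_n=0\}$ for them as well.

Let $M_0=M_1+2$. By (A1), there is a universal $c_0\in(0,1)$ such that, for every $L\in\mathcal L$, the solution of
\begin{equation}\label{zeta}
L\zeta_0=\Delta|x_n|\text{ in }B_{1/3},\qquad\zeta_0=0\text{ on }\partial B_{1/3},
\end{equation}
satisfies $\zeta_0\le-2c_0$ in $\overline B_{1/4}$.

\begin{defn}
A rescaling $U$ has \emph{property $H(\ep)$} if, for every even $z$ with $L_Uz=\Delta|x_n|$ and $|z|\le M_0$ in $B_1$,
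\begin{align*}
U\ge(x_n+\ep z)^+\text{ in }B_{1/2}\ &\Longrightarrow\ U\ge(x_n+\ep(z+c_0))^+\text{ in }B_{1/4},\\
U\le(x_n-\ep z)^+\text{ in }B_{1/2}\ &\Longrightarrow\ U\le(x_n-\ep(z+c_0))^+\text{ in }B_{1/4}.
\end{align*}
\end{defn}

\begin{lem}\label{bdry}
Let $(U_k)$ be a lower sequence which satisfies one of the following conditions.
\begin{enumerate}
\item[(i)] $\|\nabla p_{U_k}\|_\infty=o(\ep_k)$.
\item[(ii)] For any fixed $0<\theta\le1/2$ and $\theta^\beta\le\delta\le1$, and all large $k$, every rescaling of $u_k$ of radius $\theta r_k$ has property $H(\delta\ep_k)$.
\end{enumerate}
Then $v_*$ is $L$-superharmonic in $B_{1/2}$.
\end{lem}

\begin{proof}
Suppose not. By Lemma \ref{calib} and (A3), there are a ball $D\Subset B_{1/2}$ centered on $\{x_n=0\}$ and an even solution $z_0\in C(\overline D)$ with $z_0\le v_*$ on $\partial D$ and $z_0>v_*$ at the center. Let $L\zeta=\Delta|x_n|$ in $D$, with $\zeta=0$ on $\partial D$. For small $\delta\in(0,1]$, the function $v_*-z_0-\delta\zeta$ has a negative minimum on $\overline D$. It is superharmonic in $D\cap\{x_n>0\}$, so the minimum is attained at some $y\in D$ with $y_n=0$. Adding a constant to $z_0+\delta\zeta$, we obtain an even $z$ such that
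\begin{equation}\label{touch}
Lz=\delta\Delta|x_n|\ \text{ and }\ z\le v_*\ \text{ in }D,\qquad z(y)=v_*(y).
\end{equation}

{\bf Case (i).} Now $a$ is constant, and $z-\delta|x_n|/a$ is smooth and even. Let
\[
P(x)=z(y)+\nabla'z(y)\cdot(x'-y')+\frac\delta{2a}x_n-C_1|x-y|^2+C_2x_n^2 .
\]
Choose $C_1$ large, then $C_2$ large, and then a small ball $B$ around $y$. In this way $LP>0$ and $P_n>0$ in $\overline B$, and $P<z$ in $\overline B\cap\{x_n\ge0\}\setminus\{y\}$.

Let $t_k$ be the minimum of $(U_k-x_n)/\ep_k-P$ over $\overline B$, attained at $x_k$. For an upper sequence, take the maximum over $\overline B\cap\overline{\{U_k>0\}}$. By \eqref{touch}, $\liminf t_k\le0$. So \eqref{cover} shows that $x_k\notin\partial B$ along a subsequence. Put $Q_k=x_n+\ep_k(P+t_k)$. Then $Q_k^+$ touches $U_k$ from below at $x_k$, and $Q_k(x_k)=U_k(x_k)$.

If $U_k(x_k)=0$, then $x_k\in F(U_k)$. This is impossible, because $|\nabla Q_k|\ge1+c\ep_k>g_{U_k}$. On the other hand, $|\nabla b_{U_k}|\le C|\nabla p_{U_k}|=o(\ep_k)$, so that
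\[
\dv(b_{U_k}|\nabla Q_k|^{p_{U_k}-2}\nabla Q_k)-f_{U_k}=\ep_k(LP+o(1))\ge c\ep_k\quad\text{in }B .
\]
The weak comparison principle then excludes $U_k(x_k)>0$.

{\bf Case (ii).} By Corollary \ref{zyg}, choose $\theta\le1/2$ with $\theta^\beta\le\delta$ and $B_\theta(y)\Subset D$, and a horizontal affine $A$, such that
\[
Z(x)=\frac{(z-A)(y+\theta x)}{\delta\theta}\quad\text{satisfies}\quad|Z|\le M_1\text{ in }B_1 .
\]
The function $\ell_k=x_n+\ep_kA$ vanishes at $y_k=y-\ep_kA(y)e_n$. Take rotations $O_k\to I$ with $O_ke_n=\nabla\ell_k/|\nabla\ell_k|$, and set
\[
\tilde U_k(x)=\frac{U_k(y_k+\theta O_kx)}{\theta\,g_{U_k}(y_k)} .
\]
This is a rescaling of $u_k$ of radius $\theta r_k$, so it has property $H(\delta\ep_k)$. Both $|\nabla\ell_k|$ and $g_{U_k}(y_k)$ equal $1+o(\ep_k)$. Therefore the lower limit of $\tilde U_k$, formed with $\delta\ep_k$ in place of $\ep_k$, is
\[
\tilde v_*(x)=\frac{(v_*-A)(y+\theta x)}{\delta\theta},\qquad x\in B_1 .
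\]
By \eqref{touch}, $\tilde v_*\ge Z$, with equality at $0$.

By (A2), $L_{\tilde U_k}$ $G$-converges to the operator $\tilde L$ with coefficient $a(y+\theta x)$. Also $\tilde LZ=\Delta|x_n|$. Hence the solutions of $L_{\tilde U_k}Z_k=\Delta|x_n|$ in $B_1$ with boundary values $Z$ converge uniformly to $Z$. For large $k$ we thus have $|Z_k-c_0/2|\le M_0$ and, by \eqref{cover},
\[
\tilde U_k\ge\big(x_n+\delta\ep_k(Z_k-c_0/2)\big)^+\quad\text{in }B_{1/2}.
\]
Property $H(\delta\ep_k)$ now gives $\tilde v_*(0)\ge Z(0)+c_0/2$, a contradiction.
\end{proof}

\begin{thm}[Harnack inequality]\label{harnack}
There is a universal $\ep_1>0$ such that every rescaling of radius $r$ of a viscosity solution has property $H(\ep)$ whenever $Nr^\beta/\ep_1\le\ep\le\ep_1$.
\end{thm}

\begin{proof}
Otherwise, for each $k$ there is a viscosity solution $u_k$, with exponent $p_k$, which has a \emph{bad} rescaling. By this we mean one that fails $H(\ep)$ for some $\ep$ with $kN_kr^\beta\le\ep\le1/k$. Let $\rho_k$ be the infimum of the radii of the bad rescalings of $u_k$. We select a bad rescaling $U_k$, with parameters $r_k$ and $\ep_k$, as follows.

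If $\rho_k=0$, take $r_k$ so small that $r_k\|\nabla p_k\|_\infty\le N_kr_k^\beta$. This is possible because $\beta<1$ and $N_k>0$. Then $\|\nabla p_{U_k}\|_\infty\le\ep_k/k$.

If $\rho_k>0$, take $r_k<2\rho_k$. For $\theta$ and $\delta$ as in (ii), we then have $\theta r_k<\rho_k$ and $kN_k(\theta r_k)^\beta\le\delta\ep_k\le1/k$. So all rescalings of radius $\theta r_k$ have property $H(\delta\ep_k)$.

Along a subsequence, therefore, (i) or (ii) holds and $L_k$ $G$-converges to some $L$. We may also assume that the same implication fails for all $k$, say the first, with test functions $z_k$. By (A1) and (A2), a subsequence of $z_k$ converges locally uniformly to a solution of $Lz=\Delta|x_n|$. Now $(U_k)$ is a lower sequence, $v_*\ge z$ in $B_{1/2}$, and $v_*$ is superharmonic by Lemma \ref{bdry}. With $\zeta_0$ as in \eqref{zeta}, comparison in $B_{1/3}$ gives
\[
v_*\ge z-\zeta_0\ge z+2c_0\quad\text{in }\overline B_{1/4}.
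\]
By \eqref{cover}, $U_k\ge(x_n+\ep_k(z_k+c_0))^+$ in $B_{1/4}$ for large $k$. This contradicts the choice of $z_k$.
\end{proof}

By Theorem \ref{harnack}, condition (ii) of Lemma \ref{bdry} always holds. Together with Lemma \ref{calib}, this gives the following.

\begin{cor}\label{supcor}
For both kinds of solutions, the limit $v_*$ of a lower sequence is $L$-superharmonic in $B_{1/2}$, and the limit $v^*$ of an upper sequence is $L$-subharmonic in $B_{1/2}$.
\end{cor}

\section{Improvement of flatness}\label{sec-imp}

\begin{lem}[Improvement of flatness]\label{improve}
There are universal $r_0,\ep_0,C_0>0$ with the following property. Let $U$ be a rescaling of radius $r$ of a solution, let $Nr^\beta/\ep_0\le\ep\le\ep_0$, and suppose that
\[
(x_n-\ep)^+\le U\le(x_n+\ep)^+\text{ in }B_1,\qquad0\in F(U).
\]
Then there is a unit vector $\nu$ with $|\nu-e_n|\le C_0\ep$ such that
\[
(x\cdot\nu-\ep r_0^{1+\beta})^+\le U\le(x\cdot\nu+\ep r_0^{1+\beta})^+\quad\text{in }B_{r_0}.
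\]
\end{lem}

\begin{proof}
The constants $r_0$ and $C_0$ are fixed in Step 3. Suppose that for $\ep_0=1/k$ there are counterexamples $U_k,\ep_k$. A subsequence is both a lower and an upper sequence.

{\it Step 1: Compactness.} By the second assertion of Lemma \ref{stamp}, with $s=M=2$, the functions $v_k=(U_k-x_n)/\ep_k$ are bounded in $W^{1,1}_{\rm loc}(B_{1/2}^+)$. Pass to a subsequence with $v_k\to v$ in $L^1_{\rm loc}(B_{1/2}^+)$, and form $v_*$ and $v^*$ for this subsequence. Then $-1\le v_*\le v^*\le1$.

Let $y$ be a Lebesgue point of $v$, and let $-2\le s<v(y)$. The set $\{v\le s\}$ has density zero at $y$. Letting $\rho\to0$ in Lemma \ref{stamp}, we get $v_*(y)\ge s$. Thus $v_*(y)\ge v(y)$, and likewise $v^*(y)\le v(y)$. Hence $v_*=v^*$ almost everywhere in $B_{1/2}$.

{\it Step 2: Limiting solution.} By Corollary \ref{supcor} and (A3), this common function is a weak supersolution and a weak subsolution. So it agrees almost everywhere with a continuous even solution $v$ of $Lv=0$. By the pointwise statement in (A3), $v_*=v^*=v$ at every point of $B_{1/2}$.

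{\it Step 3: Conclusion.} Choose $\beta'\in(\beta,1)$ with $\Lambda/\lambda<K_n(\beta')$. By Theorem \ref{linreg}, $|v-A|\le C|x|^{1+\beta'}$ for a horizontal affine $A$ with $|\nabla A|\le C$. Fix $r_0\le1/4$ with $Cr_0^{\beta'-\beta}<1/3$. By \eqref{cover} and its counterpart for $v^*$, for large $k$,
\[
\big(x_n+\ep_k(A-\tfrac13r_0^{1+\beta})\big)^+\le U_k\le\big(x_n+\ep_k(A+\tfrac13r_0^{1+\beta})\big)^+\quad\text{in }B_{r_0}.
\]
Since $0\in F(U_k)$, we have $|A(0)|\le\frac13r_0^{1+\beta}$. The vector $e_n+\ep_k\nabla A$ has length $1+O(\ep_k^2)$. Its direction $\nu$ therefore satisfies the conclusion for large $k$, with a universal $C_0$. This is a contradiction.
\end{proof}

\section{Regularity of the free boundary}\label{sec-reg}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Take $N=\ep$ and $x_0\in F(u)\cap B_{3/4}$. By \eqref{flat} and \eqref{data}, the rescaling of radius $1/4$ at $x_0$ is $C_1\ep$-flat, and we may take $C_1\ge1/\ep_0$. If $C_1\bar\ep\le\ep_0$, Lemma \ref{improve} applies successively to rotated rescalings at $x_0$, with radii $r_0^j/4$ and flatness $C_1\ep r_0^{j\beta}$. The directions converge geometrically to a unit vector $\nu(x_0)$, and
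\begin{equation}\label{pointwise}
|\nu(x_0)-e_n|\le C\ep,\qquad|(x-x_0)\cdot\nu(x_0)|\le C\ep|x-x_0|^{1+\beta}\quad\text{for }x\in F(u).
\end{equation}

The complement of $F(u)$ is the union of two disjoint open sets: the one where $u$ vanishes locally, and the one where $u$ is locally bounded away from zero. By \eqref{flat}, every segment $\{x'\}\times[-2\ep,2\ep]$ with $|x'|<5/8$ meets both. So it contains a point $(x',\gamma(x'))\in F(u)$, which is unique by \eqref{pointwise}. We have $|\gamma|\le\ep$. By \eqref{pointwise}, $\gamma$ has at each point a first order expansion with slope at most $C\ep$ and error at most $C\ep|x'-x_0'|^{1+\beta}$. This gives the asserted estimate in $\{|x'|\le1/2\}$.
\end{proof}

\section{Optimality of the threshold}\label{sec-opt}

We choose the solution first, and then read the exponent off the equation.

\begin{proof}[\bf Proof of Theorem \ref{sharp}]
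It suffices to obtain \eqref{flat} with $C\ep$ in place of $\ep$, for small $\ep$. All constants below are independent of $\ep$ and of the parameter $\sigma\in(0,1)$.

{\it Step 1: Smooth linear solutions.} Choose $\lambda<a_1<a_2<\Lambda$ with $a_2/a_1=K_n(\beta)$. Take $\Psi$ from Lemma \ref{homog} and extend it oddly. Put
\[
\bar\Psi(x)=\int\Psi(x',sx_n)\chi(s)\,ds,
\]
where $\chi$ is a smooth probability density supported close to $1$. This averaging smooths the interface, so $\bar\Psi$ is homogeneous and smooth away from $0$. Let $\Psi^\sigma$ be the convolution of $\bar\Psi$ with the standard mollifier at scale $\sigma$, and set
\[
v=\Psi^\sigma_n,\qquad m=v_n,\qquad w=-\Delta'\Psi^\sigma,\qquad R(y)=|y|+\sigma .
\]
Then $w_n=-\Delta'v$, and $m=w=0$ on $\{y_n=0\}$. For some $\lambda<\lambda_1<\Lambda_1<\Lambda$, we have in $\{y_n\ge0\}$
\begin{equation}\label{lin-ex}
|D^j\Psi^\sigma|\le C_jR^{2+\beta-j},\qquad m\ge c\,y_nR^{\beta-1},\qquad\lambda_1m\le w\le\Lambda_1m .
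\end{equation}
To see this, note that \eqref{lin-ex} holds for $\bar\Psi$ with $R=|y|$. The mollifier is radially decreasing. So, by reflection, it maps an odd function which is positive in $\{y_n>0\}$ to another such function, with a positive normal derivative on $\{y_n=0\}$. This gives the last inequalities. By scaling, it also gives the lower bound on $m$ for $|y|\le C\sigma$. The remaining bounds follow from homogeneity.

{\it Step 2: The function $u_\sigma$.} In the cylinder $\{|y'|<3,\ 0\le y_n<3\}$ let
\[
V=v-\frac{y_n}\ep\Big(\sqrt{1+\ep^2|\nabla'v|^2}-1\Big).
\]
Then $|D^j(V-v)|\le C\ep R^{1+\beta-j}$ for $j\le2$. Define $u=u_\sigma$ by
\[
u\big(y',y_n-\ep V(y)\big)=y_n,
\]
and put $u=0$ below the graph $F(u)=\{x_n=-\ep v(x',0)\}$. For small $\ep$, this function is well defined and $C\ep$-flat in $B_1$. In the coordinates $y$,
\[
\nabla u=\frac{(\ep\nabla'V,1)}{1-\ep V_n}.
\]
By the choice of $V$, $|\nabla u|=1$ on $F(u)$. The function $\log|\nabla u|-\ep m$ vanishes on $\{y_n=0\}$. It is $O(\ep^2R^\beta)$, and its gradient is $O(\ep^2R^{\beta-1})$. Hence
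\begin{equation}\label{loggrad}
\log|\nabla u|=\ep m+O(\ep^2y_nR^{\beta-1}).
\end{equation}

{\it Step 3: The exponent.} Let $\nu=\nabla u/|\nabla u|$. Define $q>0$ by the transport equation $\dv(q\nu)=0$, with $q=1$ on $F(u)$. Parametrize the integral curves of $\nu$ by $t=y_n$. Along them $|dy'/dt|\le C\ep$, and
\[
\frac{d}{dt}\log q=-\frac{\dv\nu}{|\nabla u|}=-\ep\Delta'v+O(\ep^2R^{\beta-1}),\qquad\frac{dw}{dt}=-\Delta'v+O(\ep R^{\beta-1}).
\]
Along such a curve, $R$ is comparable to $R_0+t$, where $R_0$ is its initial value. If $\beta>0$, integration gives
\begin{equation}\label{logq}
\log q=\ep w+O(\ep^2y_nR^{\beta-1}).
\end{equation}
If $\beta=0$, then in $\{y_n\ge C(|y'|+\sigma)\}$ the function $v$ is a multiple of $y_n$ and $w$ is constant, by Lemma \ref{homog}. Both derivatives above vanish there. So we integrate only over $t\le CR_0$, and \eqref{logq} holds again.

By \eqref{lin-ex}, \eqref{loggrad} and \eqref{logq}, for small $\ep$ we have $|\nabla u|>1$ and $q>1$ in $\{u>0\}$. Moreover,
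\[
p:=1+\frac{\log q}{\log|\nabla u|}
\]
takes values in a compact subset of $(p_{\min},p_{\max})$. The two logarithms are smooth and vanish exactly to first order on $F(u)$. So $p$ is smooth up to $F(u)$, and we extend it smoothly to $\overline B_1$ with values in $[p_{\min},p_{\max}]$. Since $|\nabla u|^{p-2}\nabla u=q\nu$, the function $u_\sigma$ is a classical solution of \eqref{fb}.

{\it Step 4: The limit is a minimizer.} Let $\Sigma_\sigma=q\nu$ above $F(u_\sigma)$, and continue it below as a constant on each vertical line. Below the graph, $|\Sigma_\sigma|=1$. The divergence of a unit extension of the normal does not depend, on the graph, on the extension. So below the graph, $\dv\Sigma_\sigma$ equals the boundary value of $\dv\nu=-\nu\cdot\nabla\log q\le0$. Thus $\dv\Sigma_\sigma\le0$ in $B_1$, with equality in $\{u_\sigma>0\}$.

As $\sigma\to0$, the functions $u_\sigma$ converge uniformly to a Lipschitz function, which we now call $u$, and their gradients converge almost everywhere. Their free boundaries converge uniformly to $F(u)=\{x_n=c\,\ep|x'|^{1+\beta}\}$. Let $\Sigma$ be a weak-$*$ limit of $\Sigma_\sigma$. Then $\dv\Sigma\le0$ in $B_1$, and $|\Sigma|\le1$ in $\{u=0\}$. In $\{u>0\}$ we have
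\[
\dv\Sigma=0,\qquad\Sigma=q\frac{\nabla u}{|\nabla u|},\qquad1\le|\nabla u|^\lambda\le q\le|\nabla u|^\Lambda .
\]
Choose a measurable $p:B_1\to[p_{\min},p_{\max}]$ with $q=|\nabla u|^{p-1}$ in $\{u>0\}$.

Let $\tilde u=u+\varphi\ge0$, where $\varphi\in W^{1,1}$ has compact support. Then $\int\Sigma\cdot\nabla\varphi^+\ge0$. Also $\int\Sigma\cdot\nabla\varphi^-=0$, because $(\varphi^--t)^+$ has compact support in $\{u>0\}$ for every $t>0$. By Young's inequality and the sign of $|\Sigma|-1$,
\[
J(\tilde u)\ge\int\Sigma\cdot\nabla\tilde u-\int_{\{\tilde u>0\}}\frac{|\Sigma|^{p'}-1}{p'}\ge\int\Sigma\cdot\nabla u-\int_{\{u>0\}}\frac{|\Sigma|^{p'}-1}{p'}=J(u).\qedhere
\]
\end{proof}

\begin{rem}
The same examples explain the presence of the flux $g^{p-1}$ in \eqref{data}. Fix positive constants $a_0$ and $g_0\ne1$. For small $\ep$, the function $g_0u_\sigma$ is a classical solution with $g\equiv g_0$ and exponent
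\[
1+\frac{a_0\log g_0+\log q}{\log g_0+\log|\nabla u_\sigma|}.
\]
This exponent tends to $1+a_0$ as $\ep\to0$, uniformly in $x$ and $\sigma$. As $\beta>0$ may be taken arbitrarily small, a constant slope $g_0\ne1$ and a small oscillation of $p$ give no $C^{1,\alpha}$ estimate, for any $\alpha>0$.
\end{rem}

\appendix
\section{Linear equations with measurable coefficients}

The operators below belong to $\mathcal L$, and $D$ is a ball.

\smallskip
\noindent{\bf(A1)} Solutions of $Lz=\dv F$ with $F$ bounded satisfy global $L^\infty$ estimates and interior H\"older estimates. The H\"older estimates hold up to $\partial D$ for H\"older boundary values. For $Lz=0$, the strong maximum principle holds, and the Dirichlet problem in $D$ is solvable for continuous data \cite[Chapter 8]{GT}. Solutions of $Lz=0$ satisfy interior $W^{1,q}$ estimates for some $q>2$ \cite{M}. On compact subsets of $D$, the Green function is comparable to that of the Laplacian \cite{LSW}. All these bounds are uniform in $\mathcal L$. Note that $\Delta|x_n|=2\mathcal H^{n-1}\llcorner\{x_n=0\}$ is the divergence of a bounded field.

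\smallskip
\noindent{\bf(A2)} Every sequence $L_k$ has a subsequence which $G$-converges to some $L=\dv(\A\nabla\,\cdot)$, with $\A$ symmetric \cite[Chapter 5]{JKO}. This has the following meaning: if $z_k\rightharpoonup z$ in $H^1(D)$ and $L_kz_k$ is a fixed element of $H^{-1}(D)$, then $\A_k\nabla z_k\rightharpoonup\A\nabla z$ in $L^2(D)$. In particular, solutions of Dirichlet problems with fixed data converge weakly. The $G$-limit is local and preserves matrix inequalities. Taking $z_k=x_i$ for $i<n$, we see that $L\in\mathcal L$.

The limit is unchanged by perturbations of $\A_k$ which tend to zero uniformly, and by rigid changes of variables which tend to the identity. By locality, it is also unchanged if the exponents are composed with such rigid motions before the even reflection is made.

\smallskip
\noindent{\bf(A3)} A lower semicontinuous $v$ with values in $(-\infty,\infty]$ is \emph{$L$-superharmonic} if, on each relatively compact subdomain, it lies above every solution which is continuous up to the boundary and lies below $v$ there. It suffices to check this at the center of all small balls around each point. Indeed, by the strong maximum principle, the set where $v$ minus a solution attains its minimum is then open. A bounded superharmonic function is a weak supersolution, and satisfies $v(y)=\operatorname{ess\,liminf}_{x\to y}v(x)$ at every point \cite[Chapter 7]{HKM}.

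\smallskip
\noindent{\bf(A4)} Let $1<q<\infty$. A divergence free field $\sigma\in L^q(D)$ equals $\dv\Omega$ for an antisymmetric matrix field with $\|\Omega\|_{W^{1,q}}\le C\|\sigma\|_{L^q}$ \cite{IL}. If $\|z\|_{W^{1,q}(D)}\le1$ and $t\ge1$, then $z$ is $Ct$-Lipschitz off a set of measure at most $Ct^{-q}$ \cite{AF}.

\begin{thebibliography}{9999}

\bibitem[AF]{AF} E. Acerbi, N. Fusco, {\it Semicontinuity problems in the calculus of variations}, Arch. Rational Mech. Anal. 86 (1984) 125--145.

\bibitem[AC]{AC} H. W. Alt, L. A. Caffarelli, {\it Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. 325 (1981) 105--144.

\bibitem[ASW]{ASW} J. Andersson, H. Shahgholian, G. S. Weiss, {\it Variational linearization in free boundary problems revisited}, arXiv:2612.39253.

\bibitem[AT]{AT} D. J. Ara\'ujo, E. V. Teixeira, {\it Regularity for free transmission problems with arbitrary phase exponents}, arXiv:2612.42227.

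\bibitem[ASS]{ASS} S. N. Armstrong, B. Sirakov, C. K. Smart, {\it Singular solutions of fully nonlinear elliptic equations and applications}, Arch. Ration. Mech. Anal. 205 (2012) 345--394.

\bibitem[AL]{AL} M. Avellaneda, F.-H. Lin, {\it Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. 40 (1987) 803--847.

\bibitem[BP]{BP} G. Barles, B. Perthame, {\it Discontinuous solutions of deterministic optimal stopping time problems}, RAIRO Mod\'el. Math. Anal. Num\'er. 21 (1987) 557--579.

\bibitem[C]{C} L. A. Caffarelli, {\it A Harnack inequality approach to the regularity of free boundaries}, Part I, Rev. Mat. Iberoamericana 3 (1987) 139--162; Part II, Comm. Pure Appl. Math. 42 (1989) 55--78.

\bibitem[D]{D} D. De Silva, {\it Free boundary regularity for a problem with right hand side}, Interfaces Free Bound. 13 (2011) 223--238.

\bibitem[DS]{DS} D. De Silva, O. Savin, {\it Almost minimizers of the one-phase free boundary problem}, Comm. Partial Differential Equations 45 (2020) 913--930.

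\bibitem[Fe]{Fe} W. M. Feldman, {\it Large scale regularity of almost minimizers of the one-phase problem in periodic media}, arXiv:2207.12289.

\bibitem[FMW]{FMW} J. Fern\'andez Bonder, S. Mart\'{\i}nez, N. Wolanski, {\it A free boundary problem for the $p(x)$-Laplacian}, Nonlinear Anal. 72 (2010) 1078--1103.

\bibitem[FJL]{FJL} F. Ferrari, M. Jacob, C. Lederman, {\it Two-phase free boundary problems for operators with nonstandard growth}, arXiv:2603.15000.

\bibitem[FL1]{FL1} F. Ferrari, C. Lederman, {\it Regularity of flat free boundaries for a $p(x)$-Laplacian problem with right hand side}, Nonlinear Anal. 212 (2021) 112444.

\bibitem[FL2]{FL2} F. Ferrari, C. Lederman, {\it Regularity of Lipschitz free boundaries for a $p(x)$-Laplacian problem with right hand side}, J. Math. Pures Appl. 171 (2023) 26--74.

\bibitem[FL3]{FL3} F. Ferrari, C. Lederman, {\it Regularity of flat free boundaries for two-phase $p(x)$-Laplacian problems with right hand side}, Calc. Var. Partial Differential Equations 63 (2024).

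\bibitem[FV]{FV} L. Ferreri, B. Velichkov, {\it Regularity for one-phase Bernoulli problems with discontinuous weights and applications}, arXiv:2309.09283.

\bibitem[GT]{GT} D. Gilbarg, N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem[HKM]{HKM} J. Heinonen, T. Kilpel\"ainen, O. Martio, {\it Nonlinear Potential Theory of Degenerate Elliptic Equations}, Oxford University Press, 1993.

\bibitem[IL]{IL} T. Iwaniec, A. Lutoborski, {\it Integral estimates for null Lagrangians}, Arch. Rational Mech. Anal. 125 (1993) 25--79.

\bibitem[JKO]{JKO} V. V. Jikov, S. M. Kozlov, O. A. Oleinik, {\it Homogenization of Differential Operators and Integral Functionals}, Springer, 1994.

\bibitem[LW]{LW} C. Lederman, N. Wolanski, {\it Weak solutions and regularity of the interface in an inhomogeneous free boundary problem for the $p(x)$-Laplacian}, Interfaces Free Bound. 19 (2017) 201--241.

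\bibitem[LR]{LR} R. Leit\~ao, G. Ricarte, {\it Free boundary regularity for a degenerate problem with right hand side}, Interfaces Free Bound. 20 (2018) 577--595.

\bibitem[LSW]{LSW} W. Littman, G. Stampacchia, H. F. Weinberger, {\it Regular points for elliptic equations with discontinuous coefficients}, Ann. Scuola Norm. Sup. Pisa (3) 17 (1963) 43--77.

\bibitem[M]{M} N. G. Meyers, {\it An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa (3) 17 (1963) 189--206.

\end{thebibliography}
\end{document}
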